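# The absolute order is strictly Sperner: type D and the equality cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Gaetz and Gao that the absolute order of type $D_n$ has a normalized flow for every $n$. More generally, the codimension order of a finite complex reflection group has a normalized flow if and only if it equals the prefix order, and in that case it has the *strict* normalized matching property. Hence every absolute order is strongly Sperner, and every largest union of $k$ antichains in it is a union of $k$ ranks.

## 1. Introduction

Let $W\subset GL(V)$ be a finite complex reflection group. Write $\ell(w)$ for the least number of reflections with product $w$, and $V^w$ for the fixed space of $w$. The *prefix order* $\mathcal P(W)$ and the *codimension order* $\mathcal C(W)$ declare $u\le w$ when, respectively,
$$\ell(u)+\ell(u^{-1}w)=\ell(w),\qquad \operatorname{codim}V^u+\operatorname{codim}V^{u^{-1}w}=\operatorname{codim}V^w .$$
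When they agree, they are called the *absolute order* $\operatorname{Abs}(W)$. Both orders respect direct products. They agree exactly when each irreducible factor of $W$ is a Coxeter group or a group $G(m,1,n)$ ([C], [FG]; see [GG, §2.2]).

Let $P=P_0\sqcup\dots\sqcup P_r$ be a finite ranked poset, and let $\Gamma_i$ be the graph of cover relations between $P_i$ and $P_{i+1}$. A *normalized flow* is a choice, for each $i<r$, of a probability distribution on the edges of $\Gamma_i$ with uniform marginals on $P_i$ and $P_{i+1}$.

For $A\subseteq P_i$, put $d(A)=|A|/|P_i|$, and let $\nabla A$ be the set of upper covers of elements of $A$. By the weighted Hall theorem, a normalized flow exists if and only if
$$d(\nabla A)\ge d(A)\qquad(A\subseteq P_i,\ i<r).$$
In this case $P$ is called *normal*. It is *strictly normal* if, in addition, the inequality is strict whenever $\varnothing\ne A\ne P_i$. A normal poset is *strongly Sperner*: for each $k$, no union of $k$ antichains is larger than the union of the $k$ largest ranks.

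### Previous results

Harper and Kim [HK] proved that the absolute order is strongly Sperner in type $A$. A closely related coupling of random permutations had been constructed by Goldschmidt, Martin and Spanò [GMS]. Harper, Kim and Livesay [HKL] treated type $B$ and the dihedral groups.

The strongest previous result that I know of is due to Gaetz and Gao [GG]: $\operatorname{Abs}(W)$ is normal, and hence strongly Sperner, if $W$ has no factor of type $D$. They conjectured that $\operatorname{Abs}(D_n)$ is also normal [GG, Conjecture 1.2], and checked this by computer for $n\le8$. They also showed that their method, which finds a spanning product of rank-one posets, cannot work in type $D$.

### New results

**Theorem A.** *For every $n\ge2$, $\operatorname{Abs}(D_n)$ has a normalized flow that is positive on every cover relation.*

**Theorem B.** *For a finite complex reflection group $W$, the following are equivalent.*

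1. $\mathcal P(W)=\mathcal C(W)$.
2. $\mathcal C(W)$ *is ranked and normal.*
3. $\mathcal C(W)$ *is ranked and strictly normal.*

**Corollary C.** *Let $W$ have rank $n$ and satisfy $\mathcal P(W)=\mathcal C(W)$; for example, let $W$ be any finite Coxeter group. Put $P=\operatorname{Abs}(W)$. If $1\le k\le n+1$ and $F\subseteq P$ is a union of $k$ antichains, then*
$$\sum_{i=0}^n\frac{|F\cap P_i|}{|P_i|}\le k,$$
*with equality if and only if $F$ is a union of $k$ ranks. The largest such sets $F$ are exactly the unions of $k$ largest ranks.*

This proves both parts of the Gaetz–Gao conjecture. Strict normality and the equality cases also strengthen their theorem for the groups it already covered. Section 6 answers [GG, Question 4.2] by showing that "normal" cannot be weakened to "Sperner" in Theorem B.

The proof of Theorem A uses no computer calculation. For the six exceptional Coxeter groups, we quote normality from [GG], where it was verified by computer, and deduce strictness by a divisibility argument.

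## 2. Strictly normal posets

Strict normality was introduced by Engel. The lemmas of this section belong to the standard theory (see [E, Chapter 4], [AE] and [H]), and we prove the versions we need.

In a normal poset, call $A\subseteq P_i$ *tight* if $d(\nabla A)=d(A)$. The sets $\varnothing$ and $P_i$ are the *trivial* tight sets. The lower part of any component of $\Gamma_i$ is tight.

**Lemma 2.1.** *A ranked poset is strictly normal if and only if every $\Gamma_i$ is connected and some normalized flow is positive on every edge.*

*Proof.* If $A$ is tight, the flow from $A$ fills $\nabla A$. If the flow is positive on every edge, then $A\cup\nabla A$ is therefore a union of components. This proves sufficiency.

Conversely, strict normality forces connectedness, because components give tight sets. Place a small mass $\delta>0$ on each edge and subtract these masses from the required marginals. The remaining marginals have equal totals. They still satisfy Hall's inequalities, since the nontrivial inequalities were strict. So the flow can be completed. ∎

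**Lemma 2.2.** *The conclusions of Corollary C hold in every strictly normal poset of rank $n$.*

*Proof.* Start at a uniform element of $P_0$ and move upward according to a positive normalized flow. The resulting random maximal chain is uniform on each rank, and every maximal chain has positive probability. It meets $F$ in at most $k$ elements. Taking expectations gives the inequality.

If equality holds, every maximal chain meets $F$ exactly $k$ times. Then the number $\nu(x)$ of elements of $F$ on a saturated chain from $P_0$ to $x$, including $x$, depends only on $x$. For a cover $x\lessdot y$ we have
$$\nu(x)=\nu(y)-\mathbf 1_F(y).$$
Since $\Gamma_i$ is connected, $\nu$ is constant on $P_i$ for $i<n$. Also $\nu=k$ on $P_n$. Hence $\mathbf 1_F$ is constant on each rank.

Finally, $|F|=\sum f_i|P_i|$ with $0\le f_i\le1$ and $\sum f_i\le k$. This is at most the sum of the $k$ largest rank sizes, and equality requires $\sum f_i=k$. ∎

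**Lemma 2.3.** *If $P$ and $Q$ are strictly normal and their rank sizes $(p_i)$, $(q_j)$ are strictly log-concave, then $P\times Q$ is strictly normal.*

*Proof.* We may assume that both posets have positive rank. Ranks $l$ and $l+1$ of the product consist of the blocks $X_i=P_i\times Q_{l-i}$ and $Y_i=P_i\times Q_{l+1-i}$. Let $R_l$ be the size of rank $l$, and put $F_l(i)=R_l^{-1}\sum_{a\le i}p_aq_{l-a}$.

Send mass $\alpha_i=F_l(i)-F_{l+1}(i)$ from $X_i$ to $Y_{i+1}$, and mass $\beta_i=F_{l+1}(i)-F_l(i-1)$ from $X_i$ to $Y_i$. Each block then has the correct total. Moreover,
$$R_lR_{l+1}\alpha_i=\sum_{a\le i<b}p_ap_b\,(q_{l-a}q_{l+1-b}-q_{l+1-a}q_{l-b}).$$
Every term is nonnegative. The term $(a,b)=(i,i+1)$ is positive when $X_i$ and $Y_{i+1}$ are nonempty. Exchanging $P$ and $Q$ gives the corresponding statement for $\beta_i$.

Distribute each mass by a positive normalized flow in the coordinate that changes, and uniformly in the other coordinate. This gives a normalized flow that is positive on all edges.

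The nonempty blocks are consecutive in the list $\dots,Y_i,X_i,Y_{i+1},\dots$, and there are at least three of them. An interior block is joined to one neighbour by copies of a connected cover graph of $P$, and to the other by copies of a connected cover graph of $Q$. So it lies in one component. Every element of a block has a neighbour in each adjacent nonempty block, so all blocks lie in this component. Now apply Lemma 2.1. ∎

## 3. The flow in type D

Fix $n\ge2$. We encode signed cycle types by pairs of sets, one for the positive cycles and one for the negative cycles. We construct a coupling for each set and then show that the two couplings fit together.

The encoding is Feller's representation of cycle lengths as gaps (see [ABT]). The sequential coupling in §3.2 is similar in spirit to [GMS, §3].

### 3.1. Cycle types and sets

A cycle of a signed permutation is *positive* or *negative* according to the product of its signs. The *type* $(\lambda;\mu)$ lists the lengths of the positive and of the negative cycles. The types are the conjugacy classes of the signed permutation group $B_n$. The class of type $(\lambda;\mu)$ has size
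$$\frac{2^nn!}{\zeta_\lambda\zeta_\mu},\qquad \zeta_\lambda=\prod_{a\ge1}(2a)^{m_a}m_a!,$$
where $m_a$ is the multiplicity of $a$ in $\lambda$.

The group $D_n$ consists of the elements with an even number of negative cycles. An element with $k$ positive cycles has rank $n-k$. Conjugation by $B_n$ preserves $\operatorname{Abs}(D_n)$.

Multiplication by a reflection of $D_n$ merges two cycles or splits one, and it preserves the product of the signs of the cycles involved. Every merge, and every split with a compatible choice of signs, can be realized. So passing to a lower cover performs one of the following moves on types, and all of them occur. Here $a,b\ge1$.

- **Split:** replace a positive part $a+b$ by positive parts $a,b$.
- **Cut:** replace a negative part $a+b$ by a negative part $a$ and a positive part $b$.
- **Merge:** replace negative parts $a,b$ by a positive part $a+b$.

For a set $T=\{t_1<\dots<t_k\}$ of positive integers, let $\operatorname{gap}(T)$ be the partition with parts $t_1,t_2-t_1,\dots,t_k-t_{k-1}$. Put
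$$v(T)=\prod_{t\in T}\frac1{2t},\qquad \max\varnothing=0.$$
Then
$$\sum_{\operatorname{gap}(T)=\lambda}v(T)=1/\zeta_\lambda .$$
Indeed, deleting the largest element of $T$ and using induction reduces this identity to $\sum_a a\,m_a=|\lambda|$.

Let $\mathbb M_k$ be the probability distribution proportional to $v(T)v(S)$ on the pairs of sets $(T,S)$ with
$$|T|=k,\qquad |S|\text{ even},\qquad \max T+\max S=n.$$
Under $\mathbb M_k$, the pair $(\operatorname{gap}T;\operatorname{gap}S)$ is distributed as the type of a uniform element of rank $n-k$ in $D_n$.

Let $\varepsilon_m$ and $\omega_m$ be the sums of $v(S)$ over the sets with maximum $m$ and with even and odd size, respectively. Then $\varepsilon_0=1$ and $\omega_0=0$, and for $m\ge1$,
$$2m\varepsilon_m=\sum_{j<m}\omega_j,\qquad 2m\omega_m=\sum_{j<m}\varepsilon_j .$$
Put $b_m=\varepsilon_m+\omega_m$ and $c_m=\varepsilon_m-\omega_m$. For $(y,\theta)=(b,\frac12)$ or $(c,-\frac12)$ we get
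$$y_0=1,\qquad my_m=\theta\sum_{j<m}y_j=(m-1+\theta)y_{m-1}. \tag{1}$$
It follows that $c_1=-\frac12$, that $c_m<0$ for $m\ge1$, and by induction that
$$b_m=(1-2m)c_m,\qquad \varepsilon_m=(1-m)c_m,\qquad \omega_m=-mc_m. \tag{2}$$
In particular $\varepsilon_1=0$, and $\varepsilon_m>0$ for $m\ne1$. We also obtain
$$\sum_{j<m}c_j=-2mc_m>0\quad(m\ge1),\qquad \sum_{j<m}\varepsilon_j=\frac{2m^2}{m-1}\,\varepsilon_m\quad(m\ge2). \tag{3}$$

For $m\ne1$, let $\sigma_m$ be the distribution $v(S)/\varepsilon_m$ on sets of even size with maximum $m$. Let $\pi_k$ be the distribution on $k$-subsets of $[n]=\{1,\dots,n\}$ with
$$\pi_k(T)\ \propto\ v(T)\,\varepsilon_{n-\max T}.$$
To sample from $\mathbb M_k$, one draws $T$ from $\pi_k$ and then $S$ from $\sigma_{n-\max T}$.

### 3.2. Positive cycles

For $0\le s\le n$, define
$$Z_0(s)=\varepsilon_{n-s},\qquad Z_r(s)=\sum_{t=s+1}^n\frac{Z_{r-1}(t)}{2t}\quad(r\ge1).$$
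For $r\ge1$, this is the sum of $v(T)\varepsilon_{n-\max T}$ over the $r$-subsets of $\{s+1,\dots,n\}$. It is positive exactly when $s\le n-r$. Put $\rho_r(s)=Z_{r+1}(s)/Z_r(s)$ whenever the denominator is positive.

**Lemma 3.1.** *For $r\ge1$, the function $\rho_r$ is strictly decreasing on $\{0,\dots,n-r\}$.*

*Proof.* For $m=n-s\ge2$, equation (3) gives
$$\rho_0(s)=\frac{m^2}{m-1}\cdot\frac{\sum_{j<m}\varepsilon_j/(n-j)}{\sum_{j<m}\varepsilon_j}.$$
The first factor is strictly increasing in $m\ge2$. The second is a weighted average of an initial segment of an increasing sequence, so it is nondecreasing in $m$. Thus $\rho_0$ is strictly decreasing on $\{0,\dots,n-2\}$.

Direct calculation gives
$$\rho_1(n-1)=0<\rho_1(n-2)=\frac1{2(n-1)}<\frac4n=\rho_0(n-2).$$
For $1\le s\le n-2$,
$$\rho_1(s-1)=\frac{Z_2(s)+Z_1(s)/(2s)}{Z_1(s)+Z_0(s)/(2s)}$$
is an average of $\rho_1(s)$ and $\rho_0(s)$ with positive weights. So $\rho_1(s)<\rho_0(s)$ implies
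$$\rho_1(s)<\rho_1(s-1)<\rho_0(s)<\rho_0(s-1).$$
Downward induction on $s$ proves the case $r=1$.

For $r\ge2$, $\rho_r(s)$ is the average of $\rho_{r-1}(t)$ over $s<t\le n-r+1$, with positive weights $Z_{r-1}(t)/(2t)$. Such tail averages of a strictly decreasing sequence are strictly decreasing. Induction on $r$ finishes the proof. ∎

**Lemma 3.2.** *Let $0\le k<n$. There is a random pair $(T,t)$ with $t\in[n]\setminus T$ such that:*

1. *$T$ has law $\pi_k$, and $T\cup\{t\}$ has law $\pi_{k+1}$.*
2. *Conditionally on $T$ and on the event $t>\max T$, the law of $t$ is proportional to $\varepsilon_{n-t}/t$ on $\{\max T+1,\dots,n\}$.*
3. *Every pair with $\pi_k(T)>0$ and $\pi_{k+1}(T\cup\{t\})>0$ has positive probability.*

*Proof.* Put $h_0=0$. For $r\ge1$ and $1\le u\le n-r+1$, put
$$h_r(u)=1-\frac{Z_r(u)}{Z_r(u-1)}=\frac{Z_{r-1}(u)}{2u\,Z_r(u-1)}.$$
Scan the positions $u=1,\dots,n$, starting with a quota of $k$ positions to select. When the remaining quota is $r$, select $u$ with probability $h_r(u)$. The quota is always filled, since $h_r(n-r+1)=1$.

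If the quota after position $s$ is $r\ge1$, then by telescoping the next selected position is $u$ with probability
$$\frac{Z_{r-1}(u)}{2u\,Z_r(s)}. \tag{4}$$
Multiplying these probabilities shows that the selected set has law $\pi_k$. Lemma 3.1 says that
$$h_r(u)<h_{r+1}(u)\qquad(r\ge1,\ 1\le u\le n-r). \tag{5}$$

Now run scans with quotas $k$ and $k+1$, using the same independent uniform variables $U_u\in[0,1)$. Each scan selects $u$ when $U_u<h_r(u)$, where $r$ is its own remaining quota. By (5) and $h_0=0$, at the first position $t$ where the scans differ, only the second one selects. Their quotas are then equal, so they agree afterwards. This proves part 1.

The event in part 2 says that both scans select exactly $T$ among the positions up to $\max T$. It depends only on the variables $U_u$ at those positions. So part 2 follows from (4) with $r=1$.

For part 3, write the probability of $(T,t)$ as a product over positions. Let $r$ denote the current quota of the first scan. Before $t$, each factor is $h_r(u)$ or $1-h_{r+1}(u)$, and it also occurs in the scan product for $\pi_k(T)$ or for $\pi_{k+1}(T\cup\{t\})$. After $t$, each factor occurs in both products. At $t$ the factor is $h_{r+1}(t)-h_r(t)$. This is positive by (5) if $r\ge1$, and it occurs in the product for $\pi_{k+1}(T\cup\{t\})$ if $r=0$. ∎

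### 3.3. Negative cycles

When $t>\max T$, the new positive cycle must be made out of negative cycles. We show that cuts and merges can produce exactly the law in Lemma 3.2(2), while leaving the remaining negative cycles correctly distributed.

**Lemma 3.3.** *Let $2\le m\le n$. There are numbers $0=G_0<G_1<\dots<G_{m-1}$ such that, with $\gamma_0=0$ and $\gamma_j=G_j-G_{j-1}$, the quantities*
$$L_j=j\gamma_j+\frac14\sum_{i=j+1}^{m-1}\frac{G_i}{i}\qquad(0\le j<m)$$
*satisfy $L_j=1/(n-j)$ for all $j\ne1$.*

*Proof.* First let $G_1,\dots,G_{m-1}$ be arbitrary, and let $(y,\theta)$ be as in (1). Summation by parts and (1) give
$$\sum_{j<m}jy_j\gamma_j=my_mG_{m-1}-\theta\sum_{i<m}y_iG_i .$$
Also, by (1),
$$\frac14\sum_{i=1}^{m-1}\frac{G_i}i\sum_{j<i}y_j=\frac1{4\theta}\sum_{i<m}y_iG_i .$$
Since $\theta=1/(4\theta)$, adding these gives $\sum_{j<m}y_jL_j=my_mG_{m-1}$. Subtract $(1-2m)$ times this identity for $y=c$ from the identity for $y=b$. By (2), the result is
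$$\sum_{j<m}(m-j)c_jL_j=0. \tag{6}$$

Put $\varphi_j=1/(n-j)$ for $j\ne1$, and define $\varphi_1$ by
$$\sum_{j<m}(m-j)c_j\varphi_j=0. \tag{7}$$
We have $(m-j)/(n-j)\le m/n$, and (3) gives $\sum_{j=2}^{m-1}|c_j|<\frac12$. Hence
$$\frac{m-1}2\,\varphi_1=\frac mn-\sum_{j=2}^{m-1}|c_j|\,\frac{m-j}{n-j}\ \ge\ \frac m{2n}.$$
Therefore $\varphi_1>1/n=\varphi_0$.

Now define $G_1,\dots,G_{m-1}$ successively by
$$\Bigl(j-\frac1{4j}\Bigr)\gamma_j=(j-1)\gamma_{j-1}+\frac{G_{j-1}}{4j}+\varphi_j-\varphi_{j-1}. \tag{8}$$
This equation is equivalent to $L_j-L_{j-1}=\varphi_j-\varphi_{j-1}$, so $L_j-\varphi_j$ is constant. By (6) and (7) the constant is zero, because (3) gives
$$\sum_{j<m}(m-j)c_j=\sum_{i=1}^m\sum_{j<i}c_j>0 .$$

It remains to check positivity. For $j=1$, and for $j=2$ when $m\ge3$, equation (8) gives
$$\tfrac34\gamma_1=\varphi_1-\varphi_0>0,\qquad \tfrac{15}8\gamma_2=\tfrac98\gamma_1+\varphi_2-\varphi_1=\tfrac38\gamma_1+\varphi_2-\varphi_0>0.$$
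For $j\ge3$ we have $\varphi_j>\varphi_{j-1}$, so (8) gives $\gamma_j>0$ by induction. ∎

For example, $n=m=4$ gives $(G_1,G_2,G_3)=(\frac7{18},\frac35,\frac{14}{15})$ and $(L_0,L_2,L_3)=(\frac14,\frac12,1)$.

Let $S$ have even size and maximum $m$, where $2\le m\le n$. Let $i$ be its second largest element. Define a random set $S'$ as follows:

- with probability $G_i/G_{m-1}$, delete $i$ and $m$;
- for each $j$ with $i<j<m$, with probability $\gamma_j/G_{m-1}$, replace $m$ by $j$.

These probabilities are positive and sum to one.

**Lemma 3.4.** *If $S$ has law $\sigma_m$, then the law of $S'$ on the subsets of $[m-1]$ of even size is proportional to $v(S')/(n-\max S')$.*

*Proof.* Fix such a subset $S'$ and put $j=\max S'$, so that $j\ne1$. It arises by deletion from each set $S'\cup\{i,m\}$ with $j<i<m$, and that set has weight $v(S')/(4im)$. If $j>0$, it also arises by replacement from $(S'\setminus\{j\})\cup\{m\}$, which has weight $v(S')j/m$. So its probability is
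$$\frac{v(S')\,L_j}{m\,\varepsilon_m\,G_{m-1}},$$
and $L_j=1/(n-j)$. ∎

### 3.4. Proof of Theorem A

Fix $0\le k<n$. Draw $(T,t)$ as in Lemma 3.2 and put $m=n-\max T$. Given $(T,t)$, draw $S$ from $\sigma_m$. Then $(T,S)$ has law $\mathbb M_k$. Define $(T',S')$ as follows.

**Case 1: $t<\max T$.** Put $(T',S')=(T\cup\{t\},S)$. On types, this is a split.

**Case 2: $t>\max T$.** Here $m>0$ and $\varepsilon_m>0$, so $m\ge2$. Obtain $S'$ from $S$ as in §3.3, and put
$$t'=n-\max S',\qquad T'=T\cup\{t'\}.$$
The new positive part has size $t'-\max T=m-\max S'$. On types, a deletion is therefore a merge, and a replacement is a cut.

Condition on $T$ and on Case 2. By Lemma 3.4, the law of $t'$ is proportional to $\varepsilon_{n-t'}/t'$ on $\{\max T+1,\dots,n\}$, and given $t'$ the set $S'$ has law $\sigma_{n-t'}$. By Lemma 3.2(2), $t'$ has the same conditional law as $t$.

It follows that $T'$ has law $\pi_{k+1}$. In both cases, $S'$ has conditional law $\sigma_{n-\max T'}$ given $T$ and $T'$. Thus $(T',S')$ has law $\mathbb M_{k+1}$.

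We have coupled the types of uniform elements of ranks $n-k$ and $n-k-1$, using only the three permitted moves. Every such move has positive probability:

- For a split, apply Lemma 3.2(3) with $t$ inside the relevant gap of $T$.
- For a cut or merge, choose $S$ so that the affected parts are its last gaps. Case 2 has positive probability by Lemma 3.2(3) with $t=n$, and every transition in §3.3 has positive probability.

Finally, spread the mass of each pair of types equally over the cover relations between them, as in [GG, Proposition 3.6]. Types are orbits of a group of poset automorphisms, so the graph between two types is biregular. The marginals are therefore uniform within each type, and hence on each rank. This is a normalized flow that is positive on every cover relation. ∎

## 4. Strict normality for Coxeter groups

In this section $W$ is a finite real reflection group and $P=\operatorname{Abs}(W)$. We use two standard facts from [C, §2]. First, $u\le w$ implies $V^w\subseteq V^u$. Second, for a reflection $\tau$, we have $\ell(w\tau)=\ell(w)-1$ if $V^w\subseteq V^\tau$, and $\ell(w\tau)=\ell(w)+1$ otherwise.

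**Lemma 4.1.** *Every component of $\Gamma_i$ is invariant under conjugation by $W$.*

*Proof.* Let $\tau$ be a reflection. For each $x\in W$, the sequence $x,\ x\tau,\ \tau x\tau$ is a walk in the Hasse diagram whose endpoints have equal rank.

Take an edge $u\lessdot w$ of the component. If $V^u\not\subseteq V^\tau$, the walk starting at $u$ lies in $\Gamma_i$. Otherwise $V^w\subseteq V^\tau$, and the walk starting at $w$ lies in $\Gamma_i$. In either case the component meets its conjugate by $\tau$, so the two are equal. ∎

**Proposition 4.2.** *$\operatorname{Abs}(D_n)$ is strictly normal.*

*Proof.* By Theorem A and Lemma 2.1, it suffices to show that each $\Gamma_i$ is connected.

Take an upper vertex $w$ of a component. If $w$ has a negative cycle, that cycle is an element of $B_n\setminus D_n$ commuting with $w$. Otherwise $w$ covers an element with a positive $1$-cycle, and that element commutes with a single sign change. Together with Lemma 4.1, this shows that the component is $B_n$-invariant. So it suffices to connect the types with $k=n-i-1$ positive parts through types with $k+1$ positive parts.

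Suppose $k\ge1$. A merge followed by a reversed split removes two negative parts, so we can reach a type $(\lambda;\varnothing)$. Repeatedly splitting off a part $1$ and joining it to a fixed largest part then leads to $((n-k+1,1^{k-1});\varnothing)$.

Suppose $k=0$. If there are at least four negative parts, a merge followed by a reversed cut reduces their number by two. Every type with exactly two negative parts and no positive part is adjacent to $((n);\varnothing)$. ∎

**Lemma 4.3.** *If $P$ is normal and has no nontrivial conjugation-invariant tight set, then $P$ is strictly normal.*

*Proof.* Components give tight sets, so Lemma 4.1 shows that each $\Gamma_i$ is connected. The function $A\mapsto d(\nabla A)-d(A)$ is nonnegative and submodular. Hence tight sets are closed under union and intersection.

Let $A\subseteq P_i$ be a minimal nonempty tight set. Its distinct conjugates are disjoint. Their union is invariant and tight, so it is $P_i$. Their upper shadows cover $P_{i+1}$ and have densities summing to one, so the shadows are also disjoint. Thus $A\cup\nabla A$ is a union of components, and $A=P_i$. ∎

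**Proposition 4.4.** *$\operatorname{Abs}(W)$ is strictly normal in types $H_3,H_4,F_4,E_6,E_7,E_8$.*

*Proof.* These posets are normal by [GG, Proposition 3.7]. We verify the other hypothesis of Lemma 4.3.

Let $g_i$ be the greatest common divisor of the sizes of the $W$-orbits of codimension-$i$ flats of the reflection arrangement. The map $w\mapsto V^w$ is equivariant, so every invariant subset of $P_i$ has size divisible by $g_i$. Put $N_i=|P_i|/g_i$. If $A\subseteq P_i$ is invariant and tight, then
$$d(A)=d(\nabla A)\in\frac1{N_i}\mathbb Z\cap\frac1{N_{i+1}}\mathbb Z=\frac1{\gcd(N_i,N_{i+1})}\mathbb Z. \tag{9}$$
So $A$ is trivial whenever $N_i$ and $N_{i+1}$ are coprime.

In type $H_3$ the rank sizes are $1,15,59,45$, and consecutive ones are already coprime. For the other types, the table below lists the orbit sizes, which are standard [OT, Appendix C]. The rank sizes are the coefficients of $\prod(1+e_jq)$, where the $e_j$ are the exponents. In every case $N_0=1$.

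| $W$ | $i$ | Orbit sizes of flats | $\lvert P_i\rvert$ | $N_i$ |
|---|---|---|---|---|
| $H_4$ | 1 | 60 | 60 | 1 |
| | 2 | 72, 200, 450 | 1138 | 569 |
| | 3 | 60, 300, 360, 600 | 7140 | 119 |
| | 4 | 1 | 6061 | 6061 |
| $F_4$ | 1 | 12, 12 | 24 | 2 |
| | 2 | 16, 16, 18, 72 | 190 | 95 |
| | 3 | 12, 12, 48, 48 | 552 | 46 |
| | 4 | 1 | 385 | 385 |
| $E_6$ | 1 | 36 | 36 | 1 |
| | 2 | 120, 270 | 510 | 17 |
| | 3 | 270, 540, 720 | 3600 | 40 |
| | 4 | 45, 120, 216, 540, 1080 | 13089 | 4363 |
| | 5 | 27, 36, 216, 360 | 22284 | 2476 |
| | 6 | 1 | 12320 | 12320 |
| $E_7$ | 1 | 63 | 63 | 1 |
| | 2 | 336, 945 | 1617 | 77 |
| | 3 | 315, 1260, 3780, 5040 | 21735 | 69 |
| | 4 | 315, 1260, 2016, 3360, 3780, 7560, 15120 | 162939 | 7759 |
| | 5 | 336, 378, 945, 1008, 5040, 5040, 6048, 7560, 10080 | 663957 | 31617 |
| | 6 | 28, 63, 288, 378, 1008, 2016, 5040 | 1286963 | 1286963 |
| | 7 | 1 | 765765 | 765765 |
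| $E_8$ | 1 | 120 | 120 | 1 |
| | 2 | 1120, 3780 | 6020 | 43 |
| | 3 | 7560, 37800, 40320 | 163800 | 65 |
| | 4 | 3150, 24192, 67200, 113400, 151200, 302400 | 2616558 | 62299 |
| | 5 | 7560, 37800, 40320, 241920, 302400, 403200, 453600, 604800 | 24693480 | 9799 |
| | 6 | 1120, 3780, 34560, 45360, 50400, 120960, 151200, 241920, 362880, 604800, 604800 | 130085780 | 6504289 |
| | 7 | 120, 1080, 3360, 8640, 30240, 34560, 120960, 241920 | 323507400 | 2695895 |
| | 8 | 1 | 215656441 | 215656441 |

Euclid's algorithm shows that consecutive $N_i$ are coprime, with one exception: $\gcd(N_5,N_6)=4$ in type $E_6$.

The top rank of $E_6$ consists of five conjugacy classes, of sizes $80\cdot1$, $80\cdot9$, $80\cdot18$, $80\cdot54$ and $80\cdot72$ [C]. Their total is $80\cdot154$. By (9), a nontrivial invariant tight set would give a subset of $\{1,9,18,54,72\}$ whose sum is $\frac14$, $\frac12$ or $\frac34$ of $154$. Only $77$ is an integer, and it is not a subset sum. ∎

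## 5. Proofs of Theorem B and Corollary C

**(1) ⇒ (3).** The rank polynomial of an absolute order is $\prod(1+e_jq)$ with all $e_j>0$ [GG, §2.3]. By Newton's inequalities, any such polynomial has strictly log-concave coefficients. So Lemma 2.3 reduces the claim to irreducible $W$.

Type $D$ and the exceptional Coxeter groups are covered by Propositions 4.2 and 4.4. For dihedral groups, both graphs $\Gamma_i$ are complete bipartite, so the claim is immediate.

The remaining groups are the $G(m,1,n)$, which include types $A$ and $B$. Let $C_a$ be the poset consisting of a minimum below an antichain of size $a-1$. By [GG, Theorem 3.3], $\operatorname{Abs}(G(m,1,n))$ contains a copy of $C_m\times C_{2m}\times\dots\times C_{nm}$ with the same elements and the same ranks. Each $C_a$ is strictly normal, so the product is strictly normal by Lemma 2.3. Adding cover relations can only enlarge the sets $\nabla A$, so it preserves strict normality.

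**(3) ⇒ (2)** is immediate.

**(2) ⇒ (1).** In a normal poset, every element below the top rank has an upper cover. Hence all maximal chains of $\mathcal C(W)$ have the same length.

Let $n$ be the rank of $W$, and choose reflections $\tau_1,\dots,\tau_n$ with linearly independent roots $\alpha_1,\dots,\alpha_n$. If $\tau_1\cdots\tau_jx=x$, then
$$\tau_1^{-1}x-x=\tau_2\cdots\tau_jx-x\in\langle\alpha_1\rangle\cap\langle\alpha_2,\dots,\alpha_j\rangle=0.$$
By induction, $x$ is fixed by each of $\tau_1,\dots,\tau_j$. So the fixed space of $\tau_1\cdots\tau_j$ has codimension $j$, and these products form a chain of length $n$. This chain is maximal, since codimension strictly increases along chains and never exceeds $n$.

Thus every maximal chain has length $n$. Every cover therefore raises codimension by one, and so is multiplication by a reflection. This gives $\ell(w)\le\operatorname{codim}V^w$ for all $w$. The reverse inequality follows from subadditivity of codimension. Hence the two orders agree. ∎

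Corollary C follows from Theorem B and Lemma 2.2.

## 6. The Sperner property does not force the orders to agree

Gaetz and Gao showed that $\mathcal C(G(4,2,2))$ is not Sperner. They asked whether $\mathcal C(W)$ can ever be ranked and Sperner when $\mathcal C(W)\ne\mathcal P(W)$ [GG, Question 4.2]. A reducible example shows that it can.

**Proposition 6.1.** *For $W=G(4,2,2)\times A_1\times A_1$, the poset $\mathcal C(W)$ is ranked and Sperner, and it differs from $\mathcal P(W)$.*

*Proof.* The group $G(4,2,2)$ consists of the multiples of $I$ and of the Pauli matrices $X,Y,Z$ by fourth roots of unity. Its reflections are $\pm X,\pm Y,\pm Z$. In the codimension order:

- the elements $\pm iI$ are both atoms and maximal;
- the element $-I$ covers all six reflections;
- the elements $\pm iZ$ cover exactly $\pm X,\pm Y$, and symmetrically for $\pm iX$ and $\pm iY$.

So this order is ranked, with rank sizes $1,8,7$. It differs from the prefix order, whose atoms are reflections.

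Delete $\pm iI$ to obtain a poset $Q$ with rank sizes $1,6,7$. Dividing the mass of each element equally among its lower covers gives a positive normalized flow. The cover graphs are connected, so $Q$ is strictly normal.

Let $K$ be the Boolean lattice of rank two. By Lemmas 2.2 and 2.3, $Q\times K$ is Sperner, with rank sizes $1,8,20,20,7$. The elements of $\mathcal C(W)$ are partitioned into $Q\times K$ and two copies of $K$. Hence every antichain has at most $20+2+2=24$ elements. Rank two of $\mathcal C(W)$ has exactly $1+16+7=24$ elements. ∎

## References

- [ABT] R. Arratia, A. D. Barbour and S. Tavaré, *Logarithmic Combinatorial Structures: A Probabilistic Approach*, European Mathematical Society, 2003.
- [AE] H. Aydinian and P. L. Erdős, *AZ-identities and strict 2-part Sperner properties of product posets*, arXiv:1204.5146.
- [C] R. W. Carter, *Conjugacy classes in the Weyl group*, Compositio Math. 25 (1972), 1–59.
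- [E] K. Engel, *Sperner Theory*, Cambridge University Press, 1997.
- [FG] B. Foster-Greenwood, *Comparing codimension and absolute length in complex reflection groups*, Comm. Algebra 42 (2014).
- [GG] C. Gaetz and Y. Gao, *On the Sperner property for the absolute order on complex reflection groups*, Algebraic Combinatorics 3 (2020), 791–800. Statement numbers refer to arXiv:1903.02033.
- [GMS] C. Goldschmidt, J. B. Martin and D. Spanò, *Fragmenting random permutations*, arXiv:0712.0556.
- [H] L. H. Harper, *The morphology of partially ordered sets*, J. Combin. Theory Ser. A 17 (1974), 44–58.
- [HK] L. H. Harper and G. B. Kim, *Is the symmetric group Sperner?*, arXiv:1901.00197.
- [HKL] L. H. Harper, G. B. Kim and N. Livesay, *The absolute orders on the Coxeter groups $A_n$ and $B_n$ are Sperner*, Electron. J. Combin. 27(3) (2020), P3.14.
- [OT] P. Orlik and H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.
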